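\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Numerators of Toda eigenfunctions]
{Quantum tori, Whittaker vectors and smooth projective varieties
for the numerators of Toda eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

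\begin{abstract}
At highest weight $-\rho$, the coefficients of the eigenfunction of the
difference Toda Hamiltonian have the form $P_\beta(q)/(q)_\beta^2$.
Labelle conjectured that in type $A$ the numerator $P_\beta$ is the
Poincar\'e polynomial of a smooth variety. We construct a smooth projective
variety with this property in all the types $A$, $D$, $E$. We also prove that
$P_\beta$ has non-negative coefficients for every simple Lie algebra, and that
all the $P_\beta$ are unimodal if and only if the algebra is simply laced.
The proofs rest on an expansion of the Whittaker vectors in the monomial basis
of a quantum torus.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

The Gaussian binomial coefficient is defined as a quotient of $q$-factorials.
This definition does not show that its coefficients are non-negative. Nor does
it show that they are unimodal, that is, that they first weakly increase and
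then weakly decrease. Both properties follow once it is recognized as the
Poincar\'e polynomial of a Grassmannian. We give the same kind of explanation
for a family of polynomials attached to a root system. The Gaussian binomials
are the case $A_2$.

Let $\g$ be a complex simple Lie algebra with simple roots
$\al_1,\ldots,\al_n$, and let $Q^+=\oplus_i\Z_{\ge0}\al_i$. Write
$(\al_i,\al_i)=2d_i$, where $d_i=1$ for the short roots. For
$\beta=\sum_ib_i\al_i\in Q^+$ put
\begin{equation*}
q_i=q^{d_i},\qquad
(q)_\beta=\prod_{i=1}^n\prod_{j=1}^{b_i}(1-q_i^{\,j}),\qquad
D(\beta)=\sum_{i=1}^nd_ib_i^2-\frac{(\beta,\beta)}2 .
\end{equation*}
Rational functions $J_\beta(q)$ are uniquely defined by $J_0=1$ and the
fermionic recursion
\begin{equation}\label{REC}
J_\beta(q)=\sum_{0\le\ga\le\beta}\frac{q^{(\ga,\ga)/2}}{(q)_{\beta-\ga}}\,
J_\ga(q).
\end{equation}
They are regular at $q=0$, and $J_\beta(0)=1$.

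The recursion comes from the difference Toda system \cite{Et,Sev}. The
coefficients of its eigenfunction are scalar products of Whittaker vectors in
Verma modules over the quantum group. It was shown in \cite{FFJMM} that they
satisfy \eqref{REC} with an extra factor $z^\ga$, where $z$ records the highest
weight. Our case is $z=1$, which is the highest weight $-\rho$. For simply laced
$\g$, the function $J_\beta(q)$ is also the Hilbert series of a zastava space
\cite{BF}.

We study the numerator
\begin{equation*}
P_\beta(q)=(q)_\beta^2\,J_\beta(q).
\end{equation*}
For $\mathfrak{sl}_2$ it is $1$. For $\mathfrak{sl}_3$ it is
$\qbin{b_1+b_2}{b_1}_q$. For the sum of the simple roots of $D_4$ it is
$1+7q+7q^2+q^3$.

Labelle \cite{L} proved that $P_\beta$ is a polynomial, and found a
combinatorial formula for it in type $A$. He conjectured that in type $A$ it
can be realized as the Poincar\'e polynomial of a smooth variety. As far as we
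know this has remained open, and outside type $A$ even the non-negativity of
the coefficients was not known. We prove three statements.
\begin{enumerate}
\item If $\g$ is of type $A$, $D$ or $E$, then $P_\beta$ is the Poincar\'e
polynomial of an explicit smooth connected projective variety $X_\beta$ of
dimension $D(\beta)$. In particular it is unimodal (Theorem \ref{thm:ADE}).
\item For every $\g$, the coefficients of $P_\beta$ are non-negative integers
(Theorem \ref{thm:pos}).
\item If $\g$ is not simply laced, then some $P_\beta$ is not unimodal
(Corollary \ref{cor:uni}). Hence statement (1) holds for no other type.
\end{enumerate}
The first statement provides the realization conjectured in \cite{L}. Our
construction is independent of the type $A$ considerations made there, and we
do not compare the two.

We follow the paper \cite{FJM} of Feigin, Jimbo and Miwa in viewing $J_\beta$
as a scalar product of Whittaker vectors. They
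evaluate one such product for $\mathfrak{gl}_{n+1}$ in
two ways. The Drinfeld Casimir element gives the fermionic formula. Expansion
in the orthonormal Gelfand-Zetlin basis gives a finite sum of factorized terms.
That basis does not serve our purpose, because it is special to type $A$ and
the individual terms have poles at $z=1$. We work with the monomial basis
of a quantum torus. The Whittaker vectors become Laurent polynomials, and the
scalar product becomes the constant term of their product. Reversing the order
of the two factors takes the place of the Casimir element and gives
\eqref{REC}. Expansion in monomials gives the number of points of $X_\beta$
over a finite field (Theorem \ref{thm:count}).

The tools are modelled on known ones. In the simply laced case, the
Grassmannians of Section \ref{sec:2} are the central fibers of Nakajima's
graded quiver varieties \cite{N}, in the description of Keller and Scherotzke
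\cite{KS}. Their generating functions are versions of the $t$-analogs of
$q$-characters \cite{N}. The relations \eqref{BOSON} are a twisted form of
those of Kashiwara's boson algebra \cite{K}. Hernandez and Leclerc \cite{HL}
found them in the quantum Grothendieck ring, which they identified with a
derived Hall algebra \cite{T}; see \cite{JLO} for a version of this ring in the
other types. Our index is patterned on that of \cite{P}. Constant term formulas
for Toda eigenfunctions are algebraic counterparts of the integrals of Givental
and Rietsch \cite{G,R}. We prove directly what we need from this circle of
ideas, for all types at once.

\section{Grassmannians of functors}\label{sec:2}

This section introduces the varieties and proves one dimension formula. That
formula will give both their smoothness and the commutation relations of
Section \ref{sec:3}.

\subsection{Representations of a Dynkin diagram}
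Fix a numbering of the simple roots, and orient each edge of the Dynkin diagram
from the smaller number to the larger. Define a bilinear form by
\begin{equation}\label{EULER}
\langle\al_i,\al_j\rangle=
\begin{cases}(\al_i,\al_j)&(i<j),\\ d_i&(i=j),\\ 0&(i>j).\end{cases}
\end{equation}
Then $\langle\beta,\beta\rangle=(\beta,\beta)/2$.

Let $k$ be a field, assumed finite if $\g$ is not simply laced. Let $\cA$ be
the category of finite-dimensional representations of the corresponding quiver,
or $k$-species. Let $\cD$ be its bounded derived category. Dimensions are taken
over $k$ unless we say otherwise. We use the following standard facts
\cite{DR,ARS,H}.

The category $\cA$ is hereditary. Its simple objects $S_1,\ldots,S_n$ have
classes $\al_1,\ldots,\al_n$, and \eqref{EULER} is the Euler form
$\dim\Hom-\dim\Ext^1$. The indecomposable objects correspond bijectively to the
positive roots. If $U$ corresponds to $\ga$, then $\End U$ is a field of degree
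$d_\ga=(\ga,\ga)/2$ over $k$. For indecomposable $U,V\in\cA$, at most one of
$\Hom(U,V)$ and $\Ext^1(U,V)$ is non-zero. The indecomposable objects of $\cD$
are the shifts of those of $\cA$. They can be totally ordered so that
$\Hom(U,V)\ne0$ implies $U\le V$.

After extension of scalars to $\bar k$, a species becomes a quiver of type $A$,
$D$ or $E$. The object $U$ splits into $d_\ga$ non-isomorphic indecomposables,
and all indecomposables arise in this way.

Let $\Gamma$ be the split Grothendieck group of $\cD$. It is free abelian on
the classes $[U]$ of the indecomposable objects. Define a bilinear form on
$\Gamma$ by
\begin{equation*}
\{U,V\}=\sum_{j\ge0}(-1)^j\dim\Hom(U,V[-j]).
\end{equation*}
Inside the braces we write $U$ for $[U]$. We have
\begin{equation}\label{SHIFT}
\{U[1],V\}=\{U,V[-1]\},\qquad \{U,V\}+\{U,V[-1]\}=\dim\Hom(U,V).
\end{equation}
By the facts above, the group $\Gamma$ and this form do not depend on $k$.

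\subsection{Subfunctors and their indices}
By a functor we mean a contravariant $k$-linear functor to finite-dimensional
vector spaces. For $W\in\cD$ put $h_W=\Hom(-,W)$. This is a projective functor,
and $\Hom(h_W,G)=G(W)$ for every functor $G$ on $\cD$. It vanishes on all but
finitely many indecomposables. Hence every subfunctor $F\subset h_W$ is the
image of $h_X\to h_W$ for some morphism $X\to W$. Complete this morphism to a
triangle
\begin{equation}\label{TRI}
X'\longrightarrow X\longrightarrow W\longrightarrow X'[1].
\end{equation}
We call $m(F)=[X]-[X']\in\Gamma$ the index of $F$.

\begin{lem}\label{lem:index}
Let $m=m(F)$. For every $U\in\cD$ we have
\begin{equation}\label{DIM}
\dim F(U)=\{U,m\}+\{U,W[-1]\},\qquad
\dim\,(h_W/F)(U)=\{U,W\}-\{U,m\}.
\end{equation}
The index is the only element $m\in\Gamma$ with this property. In particular it
does not depend on the choice of \eqref{TRI}.
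\end{lem}
\begin{proof}
The first formula is the alternating sum of dimensions in the exact sequence
\begin{equation*}
\cdots\to h_{X[-1]}(U)\to h_{W[-1]}(U)\to h_{X'}(U)\to h_X(U)\to F(U)\to0 .
\end{equation*}
The second follows from \eqref{SHIFT}.

For uniqueness, suppose that $m=\sum_Vm_V[V]$ satisfies $\{U,m\}=0$ for all
$U$. By \eqref{SHIFT}, $\sum_Vm_V\dim\Hom(U,V)=0$ for all $U$. If $m\ne0$, we
get a contradiction by taking for $U$ the largest $V$ with $m_V\neq0$.
\end{proof}

\begin{lem}\label{lem:hom}
Let $F_1\subset h_{W_1}$ and $F_2\subset h_{W_2}$ have indices $m_1$ and $m_2$,
and put $G_1=h_{W_1}/F_1$. Let $X_2'\to X_2\to W_2$ be a triangle \eqref{TRI}
for $F_2$. Assume that
\begin{equation}\label{ONTO}
\Hom(X_2,W_1)\longrightarrow\Hom(X'_2,W_1)\quad\text{is surjective.}
\end{equation}
Then $\Ext^1(F_2,G_1)=0$, and
\begin{equation}\label{HOM}
\dim\Hom(F_2,G_1)=\{W_2,W_1\}-\{m_2,m_1\}.
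\end{equation}
Condition \eqref{ONTO} holds whenever $\Hom(W_2,W_1[1])=0$.
\end{lem}
\begin{proof}
The sequence $h_{X_2'}\to h_{X_2}\to F_2\to0$ is the beginning of a projective
resolution. Hence $\Hom(F_2,G_1)$ is the kernel of $G_1(X_2)\to G_1(X_2')$, and
$\Ext^1(F_2,G_1)$ is a subspace of its cokernel. Since $G_1$ is a quotient of
$h_{W_1}$, this map is surjective by \eqref{ONTO}. So the $\Ext$ group
vanishes, and \eqref{DIM} gives
\begin{equation*}
\dim\Hom(F_2,G_1)=\{m_2,W_1\}-\{m_2,m_1\}.
\end{equation*}
By \eqref{ONTO} again, the sequence
\begin{equation*}
\cdots\to h_{W_1}(X_2'[1])\to h_{W_1}(W_2)\to h_{W_1}(X_2)\to
h_{W_1}(X_2')\to0
\end{equation*}
is exact. Its alternating sum is the equality $\{m_2,W_1\}=\{W_2,W_1\}$. This
proves \eqref{HOM}. The last assertion holds because the cokernel of
\eqref{ONTO} embeds in $\Hom(W_2[-1],W_1)$.
\end{proof}

\subsection{Smoothness}
Put
\begin{equation*}
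\Gr_m(W)=\{F\subset h_W\mid m(F)=m\}.
\end{equation*}
By Lemma \ref{lem:index}, fixing the index is the same as fixing all the
numbers $\dim F(U)$. A subfunctor is a family of $\End U$-subspaces
$F(U)\subset h_W(U)$, one for each indecomposable $U$, which is compatible with
all morphisms. Thus $\Gr_m(W)$ is the set of $k$-points of a projective scheme,
which we denote by the same symbol. Over $\bar k$ it becomes a scheme of the
same kind for $W\otimes\bar k$.

\begin{prop}\label{prop:smooth}
If $\Hom(W,W[1])=0$, then each non-empty $\Gr_m(W)$ is smooth and of pure
dimension.
\end{prop}
\begin{proof}
We may extend scalars to $\bar k$. Consider the functors which vanish on every
indecomposable on which $h_W$ vanishes. They are the modules over a
finite-dimensional algebra, and they are closed under extensions. So $\Gr_m(W)$
is a Grassmannian of submodules. As for any Quot scheme, its tangent space at
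$F$ is $\Hom(F,h_W/F)$, and the obstructions to deforming $F$ lie in
$\Ext^1(F,h_W/F)$. By Lemma \ref{lem:hom} the second space is zero, and the
first has dimension $\{W,W\}-\{m,m\}$.
\end{proof}

\section{Whittaker vectors in a quantum torus}\label{sec:3}

Here $\g$ and the numbering are arbitrary, and $k$ is a finite field with $s$
elements. Throughout the section $q$ stands for the number $1/s$.

\subsection{Monomial basis}
Let $\cT$ be the associative $\Q$-algebra with basis $Y^m$ ($m\in\Gamma$) and
product
\begin{equation*}
Y^{m_1}Y^{m_2}=q^{\{m_2,m_1\}}\,Y^{m_1+m_2}.
\end{equation*}
For $W\in\cD$ define
\begin{equation*}
\chi(W)=\sum_{F\subset h_W}Y^{m(F)}=\sum_m|\Gr_m(W)|\,Y^m .
\end{equation*}

\begin{prop}\label{prop:prod}
If $\Hom(W_2,W_1[1])=0$, then
\begin{equation}\label{PROD}
\chi(W_1)\chi(W_2)=q^{\{W_2,W_1\}}\chi(W_1\oplus W_2).
\end{equation}
Moreover,
\begin{equation}\label{PROD2}
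\chi(S_i)\chi(S_i[1])=\chi(S_i\oplus S_i[1])+q_i^{-1}-1 .
\end{equation}
\end{prop}
\begin{proof}
Given $F\subset h_{W_1}\oplus h_{W_2}$, let $F_1=F\cap h_{W_1}$, and let $F_2$
be the image of $F$ in $h_{W_2}$. By Lemma \ref{lem:index},
$m(F)=m(F_1)+m(F_2)$. The subfunctors $F$ with given $F_1,F_2$ correspond to
the graphs of morphisms $F_2\to h_{W_1}/F_1$. Therefore
\begin{equation}\label{SUM}
\chi(W_1\oplus W_2)=\sum_{F_1,F_2}q^{-\dim\Hom(F_2,h_{W_1}/F_1)}\,
Y^{m(F_1)+m(F_2)} .
\end{equation}
Formula \eqref{PROD} now follows from \eqref{HOM}.

For \eqref{PROD2} take $W_1=S_i$ and $W_2=S_i[1]$, so that $\{W_2,W_1\}=0$. We
claim that \eqref{HOM} holds for all pairs except $(F_1,F_2)=(h_{S_i},0)$.

Suppose first that $F_2\ne0$. Then $X_2\to W_2$ is non-zero, so the morphism
$S_i=W_2[-1]\to X_2'$ is not a split monomorphism. Since $\End S_i$ is a field,
the induced map $\Hom(X_2',S_i)\to\End S_i$ is zero. Hence \eqref{ONTO} holds.

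Suppose next that $F_2=0$. Then $m_2=-[S_i]$. The left hand side of \eqref{HOM}
is $0$, and the right hand side is $\{S_i,m_1\}=\dim F_1(S_i)$. This is zero
unless $F_1$ contains an automorphism of $S_i$, that is, unless $F_1=h_{S_i}$.
The claim follows.

The exceptional pair contributes $1$ to \eqref{SUM}. To the product
$\chi(S_i)\chi(S_i[1])$ it contributes $Y^{[S_i]}Y^{-[S_i]}=q_i^{-1}$.
\end{proof}

\subsection{Whittaker vectors}
Put $x_i=q_i\,\chi(S_i)$ and $y_i=\chi(S_i[1])$. Note that
\begin{equation*}
\{S_i,S_j[1]\}=-\langle\al_i,\al_j\rangle,\qquad \{S_j[1],S_i\}=0 .
\end{equation*}
Formula \eqref{PROD} applies to $y_jx_i$ for all $i,j$, because $\cA$ is
hereditary. It applies to $x_iy_j$ for $i\ne j$. Together with \eqref{PROD2}
this gives
\begin{equation}\label{BOSON}
x_iy_j=q^{\langle\al_i,\al_j\rangle}\,y_jx_i+\delta_{ij}(1-q_i).
\end{equation}
For $\beta=\sum_ib_i\al_i\in Q^+$ define
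\begin{equation}\label{THETA}
\theta_\beta=\frac{y_1^{b_1}\cdots y_n^{b_n}}{(q)_\beta},\qquad
\bar\theta_\beta=\frac{x_1^{b_1}\cdots x_n^{b_n}}{(q)_\beta}.
\end{equation}
With the convention $\theta_\beta=0$ for $\beta\notin Q^+$, relations
\eqref{BOSON} imply
\begin{equation*}
x_i\theta_\beta-q^{\langle\al_i,\beta\rangle}\theta_\beta x_i
=\theta_{\beta-\al_i}.
\end{equation*}
Thus $\sum_\beta\theta_\beta$ is a joint eigenvector of the $q$-commutators
with the $x_i$. This is the Whittaker condition, and it is the reason for the
notation.

\begin{lem}\label{lem:order}
We have
\begin{equation}\label{ORDER}
\bar\theta_\beta\,\theta_\beta=\sum_{0\le\ga\le\beta}
\frac{q^{(\ga,\ga)/2}}{(q)_{\beta-\ga}}\ \theta_\ga\,\bar\theta_\ga .
\end{equation}
\end{lem}
\begin{proof}
Write $(t)_a=(1-t)\cdots(1-t^a)$. If $xy=tyx+1-t$, then induction on $a$ gives
\begin{equation*}
\frac{x^a}{(t)_a}\frac{y^b}{(t)_b}
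=\sum_{j=0}^{\min(a,b)}\frac{t^{(a-j)(b-j)}}{(t)_j}\,
\frac{y^{b-j}}{(t)_{b-j}}\frac{x^{a-j}}{(t)_{a-j}} .
\end{equation*}
Since $x_i$ commutes with $y_j$ for $j<i$, we have
\begin{equation*}
(q)_\beta^2\,\bar\theta_\beta\theta_\beta
=(x_1^{b_1}y_1^{b_1})\cdots(x_n^{b_n}y_n^{b_n}).
\end{equation*}
Apply the previous formula to each factor, with $t=q_i$. We get a sum over
$\ga=\sum_ic_i\al_i\le\beta$ of the terms
\begin{equation*}
\frac{q^{\sum_id_ic_i^2}}{(q)_{\beta-\ga}(q)_\ga^2}\,
(y_1^{c_1}x_1^{c_1})\cdots(y_n^{c_n}x_n^{c_n})
\end{equation*}
for $\bar\theta_\beta\theta_\beta$. Moving $x_i^{c_i}$ to the right of
$y_j^{c_j}$ for $i<j$ produces the factor
$q^{c_ic_j\langle\al_i,\al_j\rangle}$. The total exponent of $q$ is
$\langle\ga,\ga\rangle$.
\end{proof}

\subsection{Scalar product}
For $f,g\in\cT$, let $(f,g)$ be the coefficient of $Y^0$ in $fg$. On the
monomial basis,
\begin{equation}\label{ORTH}
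(Y^m,Y^{m'})=\delta_{m+m',0}\ q^{-\{m,m\}} .
\end{equation}
In particular the pairing is symmetric.

\begin{prop}\label{prop:J}
We have $(\theta_\beta,\bar\theta_\beta)=J_\beta(q)$.
\end{prop}
\begin{proof}
Take the coefficient of $Y^0$ in \eqref{ORDER} and use the symmetry. We find
that the numbers $(\theta_\beta,\bar\theta_\beta)$ satisfy \eqref{REC}. Since
$q^{(\beta,\beta)/2}\neq1$ for $\beta\ne0$, the recursion has only one solution
with initial value $1$.
\end{proof}

We now evaluate the same scalar product in the monomial basis. Put
\begin{equation*}
S=S_1^{\oplus b_1}\oplus\cdots\oplus S_n^{\oplus b_n},\qquad
X_\beta=\Gr_0(S\oplus S[1]).
\end{equation*}

\begin{thm}\label{thm:count}
For every $\g$, every numbering of its simple roots, and every field $k$ with
$s$ elements,
\begin{equation*}
|X_\beta(k)|=s^{D(\beta)}P_\beta(1/s).
\end{equation*}
\end{thm}
\begin{proof}
For $i\le j$ we have $\Ext^1(S_j,S_i)=0$ and $\{S_j,S_i\}=d_i\delta_{ij}$.
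Repeated use of \eqref{PROD} gives
\begin{equation*}
(q)_\beta\,\theta_\beta=\prod_iq_i^{b_i(b_i-1)/2}\cdot\chi(S[1]),\qquad
(q)_\beta\,\bar\theta_\beta=\prod_iq_i^{b_i(b_i+1)/2}\cdot\chi(S).
\end{equation*}
One more use gives
$\chi(S[1])\chi(S)=q^{-\langle\beta,\beta\rangle}\chi(S\oplus S[1])$. Hence
\begin{equation*}
(q)_\beta^2\,\theta_\beta\bar\theta_\beta=q^{D(\beta)}\chi(S\oplus S[1]).
\end{equation*}
Compare the coefficients of $Y^0$, using Proposition \ref{prop:J}.
\end{proof}

If we stop before the last multiplication and use \eqref{ORTH}, we obtain
\begin{equation}\label{DECOMP}
P_\beta(q)=\sum_{m\in\Gamma}q^{\sum_id_ib_i^2-\{m,m\}}\,
|\Gr_m(S)|\cdot|\Gr_{-m}(S[1])| .
\end{equation}
This finite sum resembles the Gelfand-Zetlin expansion in
\cite[Proposition 2.2]{FJM}.

\section{The simply laced case}\label{sec:4}

We first describe $X_\beta$ without the derived category. This description is
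valid for all $\g$. Let $W=S\oplus S[1]$. By \eqref{DIM} and \eqref{SHIFT}, a
subfunctor $F\subset h_W$ has index $0$ if and only if
\begin{equation}\label{ZERO}
\dim F(U)=\dim\Hom(U,S)\qquad\text{for all }U\in\cD .
\end{equation}
The functor $h_W$ is supported on the indecomposables of $\cA[-1]$, $\cA$ and
$\cA[1]$. Condition \eqref{ZERO} forces
\begin{equation}\label{ADM}
\begin{gathered}
F=h_W\ \text{ on $\cA[-1]$ and on the projective objects of $\cA$},\\
F=0\ \text{ on }\cA[1].
\end{gathered}
\end{equation}
There are no non-zero morphisms from $\cA[j]$ to $\cA[j']$ for $j>j'$. So the
values on $\cA[\pm1]$ impose no condition on the values on $\cA$. We conclude
that $X_\beta$ parametrizes the subfunctors
\begin{equation*}
F\subset\Hom(-,S)\oplus\Ext^1(-,S)\qquad\text{on }\cA
\end{equation*}
which have the same dimensions as $\Hom(-,S)$.

The number of points of $X_\beta$ does not depend on the orientation, but the
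variety does. Call an orientation alternating if every vertex is a source or a
sink. Every Dynkin diagram has such an orientation. The single vertex of $A_1$
counts as a source.

\begin{thm}\label{thm:ADE}
Let $\g$ be simply laced, let $k=\C$, and choose an alternating orientation.
Then $X_\beta$ is a smooth connected projective variety of dimension
$D(\beta)$. Its odd rational cohomology vanishes, and
\begin{equation*}
P_\beta(q)=\sum_{j=0}^{D(\beta)}\dim H^{2j}(X_\beta,\Q)\,q^j .
\end{equation*}
In particular, the coefficients of $P_\beta$ are positive, symmetric and
unimodal.
\end{thm}
\begin{proof}
Write $S=A\oplus B$, where $A$ is supported at the sources and $B$ at the
sinks. Then $A$ is injective and $B$ is projective. On $\cA$ we have
\begin{equation*}
\Hom(-,S)\oplus\Ext^1(-,S)=\Hom(-,B)\oplus\bigl(\Hom(-,A)\oplus\Ext^1(-,B)\bigr).
\end{equation*}
The first summand on the right vanishes on every indecomposable other than the
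$S_j$ with $j$ a sink. The second summand vanishes on these $S_j$. Hence each
point of $X_\beta$ is the direct sum of $\Hom(-,B)$ and a subfunctor of the
second summand with the same dimensions as $\Hom(-,A)$.

Put $W_0=A\oplus B[1]$. The second summand is the restriction of $h_{W_0}$ to
$\cA$. The functor $h_{W_0}$ is supported on $\cA$ and $\cA[1]$, and $h_A$ is
supported on $\cA$. Extension by zero therefore gives an isomorphism
\begin{equation*}
X_\beta\simeq\Gr_m(W_0),
\end{equation*}
where $m$ is the index of $h_A\subset h_{W_0}$. All these identifications hold
in families, and over any field.

The space $\Hom(W_0,W_0[1])$ is the direct sum of
\begin{equation*}
\Ext^1(A,A),\qquad\Ext^2(A,B),\qquad\Hom(B,A),\qquad\Ext^1(B,B),
\end{equation*}
and all four vanish. By Proposition \ref{prop:smooth}, $X_\beta$ is smooth and
of pure dimension. Its tangent space at the point $h_A$ is
$\Hom(h_A,h_{B[1]})=\Ext^1(A,B)$, which has dimension $D(\beta)$.

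To find the cohomology, choose models over $\Z$ of the indecomposable
representations. Their $\Hom$ and $\Ext^1$ groups are kernels and cokernels of
integer matrices. For a suitable $N$ they become free over $\Z[1/N]$ and
commute with base change. Enlarging $N$, we obtain a smooth projective scheme
over $\Z[1/N]$ whose fibers are the varieties $X_\beta$.

Fix a prime $p\nmid N$ and put $R(t)=t^{D(\beta)}P_\beta(1/t)\in\Q(t)$. By
Theorem \ref{thm:count}, the fiber over $p$ has $R(p^e)$ points over the field
with $p^e$ elements, for all $e\ge1$. A rational function which takes integer
values at infinitely many integers is a polynomial. Write $R(t)=\sum_jr_jt^j$.
By the Lefschetz trace formula, $\sum_jr_jp^{je}$ is the alternating sum of the
$e$-th powers of the Frobenius eigenvalues on \'etale cohomology. By Deligne's
theorem \cite{D}, the eigenvalues on $H^i$ have absolute value $p^{i/2}$, so
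they cannot cancel. The Betti numbers of the fibers of a smooth projective
family agree. Hence $X_\beta$ has no odd cohomology, and
$\dim H^{2j}(X_\beta,\Q)=r_j$.

Poincar\'e duality now gives $R=P_\beta$. Since $P_\beta(0)=1$, the variety is
connected. Positivity and unimodality follow from the hard Lefschetz theorem.
\end{proof}

The subfunctors complementary to $h_{B[1]}$ are the graphs of morphisms
$h_A\to h_{B[1]}$. They form an open subset of $X_\beta$ isomorphic to
$\Ext^1(A,B)$. Thus $X_\beta$ is a smooth compactification of the space of
representations of the quiver with dimension vector $\beta$.

\medskip
\noindent{\it Example.}
In type $A_2$ the only non-projective indecomposable is $S_1$. Hence $X_\beta$
is the Grassmannian of $b_1$-dimensional subspaces in
$\C^{b_1}\oplus\C^{b_2}$.

In type $A_3$, let the middle vertex be the sink, and let $a,b,c$ be the
coefficients of $\beta$ along the diagram. There are three non-projective
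indecomposables. The variety $X_\beta$ consists of the triples of subspaces
\begin{equation*}
F'\subset\C^a\oplus\C^b,\qquad F''\subset\C^b\oplus\C^c,\qquad
F'+F''\subset F\subset\C^a\oplus\C^b\oplus\C^c,
\end{equation*}
of dimensions $a$, $c$ and $a+c$. For $a=b=c=1$ this is a plane blown up in two
points, and $P_\beta=1+3q+q^2$.

\section{The remaining types}\label{sec:5}

When $\g$ is not simply laced, the varieties $\Gr_m(W)$ are twisted forms over
a finite field. Their point counts are governed by traces of Frobenius on
cohomology, so smoothness alone does not give non-negative coefficients.
Instead we expand each factor of \eqref{THETA} separately. For a suitable
orientation the coefficients which matter are very simple.

In this section $\g$ is of type $B_n$, $C_n$, $F_4$ or $G_2$ until Theorem
\ref{thm:pos}. We number the simple roots along the diagram, with the long
roots first.

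\begin{lem}\label{lem:two}
Let $W$ be $S_i$ or $S_i[1]$, and exclude the case $\g=G_2$, $W=S_1$. Then
$\dim_{\End U}h_W(U)\le2$ for every indecomposable $U\in\cA$.
\end{lem}
\begin{proof}
Let $U$ correspond to the root $\ga$. At most one of $\Hom(U,S_i)$ and
$\Ext^1(U,S_i)$ is non-zero, so the dimension in question is at most
$|\langle\ga,\al_i\rangle|/d_\ga$. Expand the coroot as
$\ga/d_\ga=\sum_jc_j\,\al_j/d_j$, and put $c_0=0$. With our numbering
$(\al_{i-1},\al_i)=-d_{i-1}$. Therefore
\begin{equation*}
\langle\ga,\al_i\rangle/d_\ga=c_i-c_{i-1}.
\end{equation*}
In types $B_n$ and $C_n$ all $c_j$ lie in $\{0,1,2\}$. In type $F_4$ the
positive coroots with a coordinate larger than $2$ are
\begin{equation*}
(1,3,2,1),\quad(2,3,2,1),\quad(2,4,2,1),\quad(2,4,3,1),\quad(2,4,3,2).
\end{equation*}
In all these cases $|c_i-c_{i-1}|\le2$. In type $G_2$ the positive coroots are
$(1,0)$, $(0,1)$, $(1,1)$, $(2,1)$, $(3,1)$ and $(3,2)$. So the bound holds for
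$i=2$. It holds for $W=S_1[1]$ because $S_1$ is injective.
\end{proof}

\begin{lem}\label{lem:small}
There is a finite set $\mathcal F\subset\Z_{\ge0}[t]$, depending only on $\g$,
with the following property. Let $k$ have $s$ elements, let $W$ be $S_i$ or
$S_i[1]$, and suppose that the points of $\Gr_m(W)$ satisfy \eqref{ADM}. Then
$|\Gr_m(W)|=f(s)$ for some $f\in\mathcal F$.
\end{lem}
\begin{proof}
Put $Z=\Gr_m(W)$. We may assume that $Z$ has a $k$-point. In this proof
``bounded'' means bounded in terms of $\g$ alone. By \eqref{ADM}, a point of
$Z$ is determined by its values on $\cA$.

Suppose first that Lemma \ref{lem:two} applies. Over $\bar k$, each value of
$h_W$ on an indecomposable representation has dimension at most $2$. Hence
$Z(\bar k)$ lies in a product of a bounded number of projective lines, with
coordinates $\ell_u$. It is cut out by a bounded number of conditions of the
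form $\varphi(F(U))\subset F(V)$, with $\varphi$ linear. Each condition is
empty, or impossible, or of one of three kinds:
\begin{enumerate}
\item[(a)] $\ell_u$ is a given point;
\item[(b)] $\ell_v=\varphi(\ell_u)$, where $\varphi$ is invertible;
\item[(c)] $\ell_u=\ker\varphi$ or $\ell_v=\operatorname{im}\varphi$, where
$\varphi$ has rank one.
\end{enumerate}
Choosing one alternative in each condition (c), we write $Z(\bar k)$ as a
bounded union of sets defined by (a) and (b) only. For such a set, group
together the coordinates linked by conditions (b). The solutions in each group
form either a projective line or a set of at most two points.

It follows that $Z$ has a bounded number of irreducible components over
$\bar k$, each isomorphic to $(\PP^1)^e$ with $e$ bounded. The components are
disjoint, because $Z$ is smooth by Proposition \ref{prop:smooth}. So a
component containing a $k$-point is stable under Frobenius. Frobenius permutes
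its $e$ rulings, say with cycle lengths $e_1,e_2,\ldots$. The classes of the
rulings generate the cohomology, so by the trace formula the component has
$\prod_j(1+s^{e_j})$ points over $k$. This proves the assertion in this case.

It remains to treat $\g=G_2$ and $W=S_1$. The indecomposables
$U_1,\ldots,U_6$ of $\cA$ correspond to the roots
\begin{equation*}
\al_2,\quad\al_1+3\al_2,\quad\al_1+2\al_2,\quad2\al_1+3\al_2,\quad
\al_1+\al_2,\quad\al_1 .
\end{equation*}
The objects $U_1$ and $U_2$ are projective. All morphisms are generated by
endomorphisms and by morphisms $U_j\to U_{j+1}$. The field $K=\End U_4$ has
degree $3$, while $\End U_3=\End U_5=k$. There is an almost split sequence
\begin{equation*}
0\to U_3\to U_4\to U_5\to0,
\end{equation*}
whose two maps span $\Hom(U_3,U_4)$ and $\Hom(U_4,U_5)$ over $K$.

Put $E_j=\Hom(U_j,S_1)$. Since $S_1$ is injective, we get an exact sequence
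\begin{equation*}
0\to E_5\to E_4\xrightarrow{\ \pi\ }E_3\to0,\qquad
\dim E_5=\dim E_3=3,\quad\dim_KE_4=2 .
\end{equation*}
If $F(U_6)\ne0$, then $F=h_{S_1}$ and $Z$ is a point. Otherwise, by
\eqref{ADM}, a point of $Z$ consists of a $K$-subspace $F_4\subset E_4$ and two
$k$-subspaces
\begin{equation*}
F_5\subset F_4\cap E_5,\qquad \pi(F_4)\subset F_3\subset E_3,
\end{equation*}
all of prescribed dimensions. If $F_4$ is $0$ or $E_4$, the number of points is
zero or a Gaussian binomial in $s$.

Let $F_4$ be a $K$-line. Put $u=\dim F_5$, $v=3-\dim F_3$ and
$e=\dim(F_4\cap E_5)$. Then $\pi(F_4)$ has codimension $e$ in $E_3$, so
\begin{equation*}
|Z|=\sum_{F_4}\qbin{e}{u}_s\qbin{e}{v}_s .
\end{equation*}
For $u=v=0$ this equals $s^3+1$. Otherwise only the lines with $e\ge1$
contribute. Each of the $s^2+s+1$ lines in the $k$-space $E_5$ lies in exactly
one $F_4$. At most one $F_4$ has $e\ge2$, since two planes in $E_5$ meet. Hence
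the number of $F_4$ with $e=1$ is $s^2+s+1$, $s^2$ or $0$. In every case $|Z|$
has the required form.
\end{proof}

\begin{thm}\label{thm:pos}
For every simple Lie algebra $\g$ and every $\beta\in Q^+$, we have
$P_\beta(q)\in\Z_{\ge0}[q]$.
\end{thm}
\begin{proof}
By Theorem \ref{thm:ADE} we may assume that $\g$ is not simply laced. Let $k$
have $s$ elements. By Proposition \ref{prop:J}, $P_\beta(1/s)$ is the
coefficient of $Y^0$ in
\begin{equation*}
y_1^{b_1}\cdots y_n^{b_n}x_1^{b_1}\cdots x_n^{b_n}.
\end{equation*}
Up to a power of $s$ this product is $\chi(W_1)\cdots\chi(W_r)$, where each
$W_j$ is some $S_i$ or $S_i[1]$. Expanding, we get
\begin{equation}\label{EXP}
P_\beta(1/s)=\sum_{m_1+\cdots+m_r=0}s^{\,c(m_1,\ldots,m_r)}
\prod_{j=1}^r|\Gr_{m_j}(W_j)| .
\end{equation}
The integers $c(m_1,\ldots,m_r)$ do not depend on $k$. By Lemma
\ref{lem:index}, the $m_j$ can be restricted to a finite set which does not
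depend on $k$.

Consider a non-zero term, and take $F_j\in\Gr_{m_j}(W_j)$. Then $\oplus_jF_j$
is a subfunctor of $h_{S\oplus S[1]}$ of index $0$. So it satisfies
\eqref{ADM}, and hence so does each $F_j$. Thus Lemma \ref{lem:small} applies
to every factor of this term.

It follows that $P_\beta(1/s)=f(s)$, where $f$ belongs to a finite subset of
$\Z_{\ge0}[t,t^{-1}]$ which does not depend on $s$. Some $f$ occurs for
infinitely many prime powers $s$. For this $f$ we have $P_\beta(q)=f(1/q)$ as
rational functions. Since $P_\beta$ is regular at $q=0$, it is a polynomial.
\end{proof}

\begin{cor}\label{cor:uni}
The polynomials $P_\beta$ are unimodal for all $\beta\in Q^+$ if and only if
$\g$ is simply laced.
\end{cor}
\begin{proof}
One direction is Theorem \ref{thm:ADE}. For the other we compute with
\eqref{REC}. In type $B_2$,
\begin{equation*}
P_{2\al_1+2\al_2}=1+q+3q^2+2q^3+5q^4+2q^5+3q^6+q^7+q^8 .
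\end{equation*}
The recursion for $J_\beta$ involves only the simple roots which occur in
$\beta$. So the same polynomial appears in types $B_n$, $C_n$ and $F_4$. In
type $G_2$,
\begin{align*}
P_{3\al_1+3\al_2}={}&1+2q+5q^2+11q^3+16q^4+24q^5+39q^6+46q^7+60q^8+84q^9\\
&+88q^{10}+99q^{11}+119q^{12}+110q^{13}+110q^{14}+119q^{15}+\cdots .
\end{align*}
Neither polynomial is unimodal.
\end{proof}

By the hard Lefschetz theorem, neither of these two polynomials is the
Poincar\'e polynomial of a smooth connected projective variety. In these types
the geometric meaning of $P_\beta$ is the point count of Theorem
\ref{thm:count}.

\end{document}
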